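\documentclass[aps,pra,onecolumn,a4paper]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\nt}{\tilde n}
\newcommand{\mt}{\tilde m}
\newcommand{\ep}{\epsilon}
\newcommand{\dg}{^{\dagger}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{The line shape of Bose-Einstein condensate excitations at finite temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the density response of a Bose-condensed gas from the full $N$-body Hamiltonian, for times long enough to resolve the corrections to the Bogoliubov energies. For a three-dimensional box in the mean-field limit, with a generic smooth repulsive interaction, we prove a closed formula for the response. It holds from a fixed temperature up to almost any fraction of the critical temperature, so the thermal cloud may be macroscopic. The centre of each line is given by the self-energy of Morgan's second-order number-conserving theory, including its finite size terms. The line also has a width of the same order in the small parameter, which that theory misses and which no complex pole can reproduce. For isotropic interactions we obtain the centre and variance of the line. For trapped gases at fixed temperature we prove the corresponding formula for times $o(N^2)$, and it describes the dipole modes exactly.
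\end{abstract}

\maketitle

\section{Introduction}

Experiments on condensate excitations perturb the gas weakly and record the frequency and decay of the resulting oscillation \cite{Jin97}. At finite temperature both quantities probe interactions between Bogoliubov quasiparticles. The standard description is a second-order, or one-loop, self-energy \cite{Beliaev58,Fedichev98,Giorgini00}. Morgan \cite{Morgan04} formulated this as a number-conserving theory of linear response for finite systems, and it accounts well for the JILA measurements \cite{Morgan03}. Its equations were later developed into a self-consistent dynamical scheme of the same order \cite{Gardiner07}.

The central result of \cite{Morgan04} is a response proportional to $1/[\omega-\ep_p-\Sigma_p(\omega)]$, where $\Sigma_p$ is evaluated with the mean thermal populations. Placing $\Sigma_p$ in the denominator is a resummation. It amounts to a prediction for times of order $1/\Sigma_p$, at which the neglected terms need not be small. Indeed, Kuklov and Chencinski \cite{Kuklov98}, extending an idea of Pitaevskii \cite{Pitaevskii97}, argued that fluctuations of the populations dephase the modes of a finite condensate. They assumed an energy quadratic in conserved populations and expressed the signal as a product over the thermal modes. The dephasing mechanism and the product structure found below are theirs. Their argument does not control the neglected couplings or show that the populations are conserved for long enough.

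Controlled results are available in the mean-field limit. The low-lying spectrum is given by Bogoliubov theory \cite{Seiringer11,Grech13,LNSS15}, with corrections known to all orders in $1/N$ \cite{BPS21}. At temperatures comparable to the critical temperature $T_c$, Deuchert, Nam and Napi\'orkowski determined the grand canonical equilibrium state \cite{DNN25}, and its population statistics were obtained in \cite{DNR26}. Dynamical results include the leading-order evolution at finite temperature \cite{CDS22}, the classical-field limit of time correlations \cite{NZZ26}, and the Bogoliubov evolution of finitely many excitations with an error linear in time \cite{BBM26}. Derezi\'nski and Pettinari analyse the damping and the zero-temperature shift of phonons at the lowest nontrivial order of perturbation theory \cite{DP26}. To our knowledge, no earlier work determines the response at $T\sim T_c$, with a vanishing error, on the time scale of the shifts.

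We do so in this paper. The outcome is a simple rule: the self-energy must be inserted in the denominator \emph{before} the thermal average is taken. We derive this rule from the many-body Hamiltonian and give all coefficients explicitly. Second-order theory is recovered as the first cumulant. All higher cumulants contribute at the same order, so in this regime the second-order response has an error of order one.

Our theorems concern bounded interactions and discrete spectra. We prove nothing about contact interactions, the thermodynamic limit, or harmonic traps at $T\sim T_c$, all of which are treated perturbatively in \cite{Morgan04}.

\subsection{Outline of the paper}

Section~\ref{sec:form} sets up the formalism and states the equilibrium estimates that we need. Section~\ref{sec:resp} contains the main result and its proof. In Sec.~\ref{sec:disc} we compare it with \cite{Morgan04}, and consider isotropic interactions and trapped gases. The appendices contain the calculation of the coefficients and the proofs of the equilibrium estimates.

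We set $\hbar=k_B=2m=1$ and $\beta=1/T$. Until Sec.~\ref{sec:trap}, mode labels run over $\mathbb Z^3\setminus\{0\}$, and any term in which a label vanishes is omitted. Positive constants $c$ and $C$ are independent of $N$, but may depend on the interaction, the mode studied and the parameters in Eq.~(\ref{regime}).

\section{Summary of the number-conserving formalism}\label{sec:form}

\subsection{Hamiltonian}

We consider $N$ bosons in canonical equilibrium in a periodic cube of side $2\pi$, with
\beq
H_N=-\sum_j\nabla_j^2+\frac1N\sum_{i<j}U(\mathbf r_i-\mathbf r_j),\qquad U(\mathbf r)=\sum_qU_qe^{iq\cdot\mathbf r}.
\eeq
The coefficients $U_q=U_{-q}$ are positive and decrease faster than any power of $|q|$. A constant term in $U$ would have no effect. The temperature may depend on $N$, subject to
\beq
T\ge T_0>0,\qquad (T/T_c)^{3/2}\to1-\nu,\qquad 0<\nu\le1,
\label{regime}
\eeq
where $T_c=\pi^{-1}[N/\zeta(3/2)]^{2/3}$. Thus $\nu$ is the limiting condensate fraction.

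We use the usual number-conserving representation \cite{Girardeau59,Castin98,LNSS15}. Let $a_k$ be Bose operators on the Fock space of the non-condensate modes, and put $\cN=\sum a_k\dg a_k$ and $\hat N_0=N-\cN$. The physical states are those with $\cN\le N$. On them the density $\rho_q=\sum_je^{-iq\cdot\mathbf r_j}$ is exactly
\beq
\rho_q=\hat N_0^{1/2}a_q+a_{-q}\dg\hat N_0^{1/2}+\tilde\rho_q,\qquad \tilde\rho_q=\sum_ka_k\dg a_{k+q}.
\label{rho}
\eeq
We set $\rho_q=0$ for $\cN>N$ and define
\beq
H=K+\frac1{2N}\sum_qU_q\rho_q\dg\rho_q,\qquad K=\sum_kk^2a_k\dg a_k .
\label{H}
\eeq
The physical subspace is invariant under $H$, and there $H$ equals $H_N$ up to a constant. We write $\av{\cdot}$ for the thermal average with $H$ on the whole Fock space. Lemma~1 below implies that $\cN\le N$ with probability tending to one. The density response in this state therefore equals the canonical one up to a factor tending to one.

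\subsection{Bogoliubov quasiparticles}

Put $g_k=N_0U_k/N$ and $g_0=0$. The Bogoliubov Hamiltonian is
\beq
H_2=K+\sum_kg_k\bigl[a_k\dg a_k+\tfrac12(a_k\dg a_{-k}\dg+a_ka_{-k})\bigr]=\text{const}+\sum_k\ep_k\hat n_k ,
\eeq
where $\hat n_k=b_k\dg b_k$, $a_k=u_kb_k+v_kb_{-k}\dg$ and $\ep_k=(k^4+2g_kk^2)^{1/2}$. The real amplitudes, with $u_k>0$, obey
\beq
I_k\equiv u_k^2+v_k^2=\frac{k^2+g_k}{\ep_k},\qquad J_k\equiv2u_kv_k=-\frac{g_k}{\ep_k},\qquad w_k\equiv u_k+v_k=\frac{|k|}{\sqrt{\ep_k}}.
\eeq
Thermal averages with $H_2$ are denoted by $\av{\cdot}_B$. The populations and the normal and anomalous averages are
\beq
N_k=(e^{\beta\ep_k}-1)^{-1},\qquad \nt_k=I_kN_k+v_k^2,\qquad \mt_k=J_k(N_k+\tfrac12).
\eeq
The number $N_0$ is any solution of $N_0=N-\sum\nt_k$. With $\gamma_k=(e^{\beta k^2}-1)^{-1}$ we have $\sum|N_k-\gamma_k|\le CT$ and $\sum\nt_k=\sum\gamma_k+O(T)$. Hence a solution exists for large $N$, by continuity, and $N_0/N\to\nu$. The expansion parameter is
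\beq
\eta=(T/N_0)^{1/2},\qquad cN^{-1/2}\le\eta\le CN^{-1/6}.
\eeq
For $g_k$ of order one, $\eta^2$ is the finite-temperature small parameter of \cite{Morgan04}, up to a constant.

With $\delta\cN=N_0-\hat N_0$, the next two terms in the expansion of $H$ are
\begin{align}
H_3&=N_0^{-1/2}\sum_qg_q(a_q+a_{-q}\dg)\tilde\rho_q\dg
=N_0^{-1/2}\sum_{kl}\bigl[\tfrac12B_{kl}b_{k+l}\dg b_kb_l+\tfrac16A_{kl}b_kb_lb_{-k-l}+\text{h.c.}\bigr],\label{H3}\\
H_4&=\frac1{2N_0}\sum_{klq}g_qa_{k+q}\dg a_{l-q}\dg a_la_k
-\frac1{N_0}\sum_qg_q\Bigl\{\delta\cN a_q\dg a_q+\tfrac12\bigl[a_q\dg a_{-q}\dg(\delta\cN+\tfrac12)+\text{h.c.}\bigr]\Bigr\}.\label{H4}
\end{align}
Writing $m=k+l$, the vertices are
\begin{align}
B_{kl}&=g_kw_k(u_lu_m+v_lv_m)+g_lw_l(u_ku_m+v_kv_m)+g_mw_m(u_kv_l+v_ku_l),\\
A_{kl}&=g_kw_k(u_lv_m+v_lu_m)+g_lw_l(u_kv_m+v_ku_m)+g_mw_m(u_kv_l+v_ku_l).
\end{align}

Let $\ep_k^\infty=(k^4+2\nu U_kk^2)^{1/2}$. We use two conditions on these limiting energies.
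\begin{itemize}
\item[(A)] No nontrivial integer combination of the distinct values $\ep_k^\infty$ is an integer, and $\ep_k^\infty=\ep_l^\infty$ only if $k^2=l^2$.
\item[(B)] $\ep_k^\infty=\ep_l^\infty$ only if $l=\pm k$.
\end{itemize}
These conditions are generic. Suppose that $k^2/U_k=l^2/U_l$ only when $k^2=l^2$. As functions of $\nu$, the distinct energies then have distinct branch points, so they are linearly independent of each other and of the constant function. Each forbidden relation holds at finitely many $\nu\in(0,1]$ at most, and (A) holds outside a countable set. This applies to every isotropic Gaussian potential. For $U_k\propto e^{-k\cdot Qk}$ and almost every positive matrix $Q$, the ratios $k^2/U_k$ differ whenever $l\ne\pm k$. Then both (A) and (B) hold outside a countable set of $\nu$. At $\nu=1$ the overall strength of $U$ plays the role of $\nu$.

\subsection{Size of the fluctuations}\label{sec:size}

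We measure operators with the scalar product
\beq
(X,Y)=\tfrac12\av{X\dg Y+YX\dg},\qquad \|X\|^2=(X,X).
\eeq
The same quantities in the Bogoliubov state carry a subscript $B$. The exact evolution $X(t)=e^{iHt}Xe^{-iHt}$ preserves $\|X\|$.

Although $\cN$ may be of order $N$, its fluctuations are only of order $T$. To exploit this we introduce \emph{linear factors} $b_k/\sqrt T$ and $b_k\dg/\sqrt T$, with label $k$, and \emph{bilinear factors}
\beq
\frac1T\sum_kc_k\,(b_k\dg b_{k+q}-\delta_{q0}N_k),\qquad |c_k|\le1,
\label{bil}
\eeq
with label $q\in\mathbb Z^3$. Let $\cA$ be the class of $N$-dependent operators which are sums of products of a bounded number of factors, constants included. We require that
\[
\sum|\text{coefficient}|\,(1+\text{largest modulus of a label})^s\le C_s
\]
for every $s$, uniformly in $N$. This class is closed under products and adjoints. Since $v_k$ decreases rapidly, the same class results if $b_k$ and $N_k$ are replaced by $a_k$ and $\gamma_k$.

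The commutator of two factors is $1/T$ times an element of $\cA$, with one exception. Two bilinear factors with labels $\pm q$ also produce the constant
\beq
T^{-2}\sum_kc_kc'_{k+q}(N_k-N_{k+q}).
\label{const}
\eeq
This is $O(|q|\ell/T)$, where $\ell=\ln(2+T)$. To see this, replace $N_k$ by $\gamma_k$. Along a lattice line parallel to an axis, the total variation of $\gamma_k$ is at most twice its maximum, and these maxima sum to $O(T\ell)$. Hence
\beq
[\cA,\cA]\subset(\ell/T)\,\cA .
\label{comm}
\eeq

\medskip\noindent\textbf{Lemma 1.} \emph{If $X\in\cA$, then $\|X\|$ and $\|X\|_B$ are bounded uniformly in $N$.}
\medskip

This is proved in Appendix~\ref{app:mom}. It leads to the expansion (Appendix~\ref{app:gauss})
\beq
H=\text{const}+H_2+H_3+H_4+H_5+H',\qquad H_3\in T\eta\cA,\quad H_4-\text{const}\in T\eta^2\cA,\quad H_5\in T\eta^3\cA,
\label{exp}
\eeq
where $YH'Y'$ has norm $O(\eta^3)$ in both states for all $Y,Y'\in\cA$.

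We call an operator $E$, depending on $N$ and on a momentum cutoff $M$, \emph{negligible} if
\[
\lim_{M\to\infty}\limsup_{N\to\infty}\|YEY'\|=0
\]
for all $Y,Y'$ which belong to $\cA$ uniformly in $M$.

\medskip\noindent\textbf{Lemma 2.} \emph{(a) If $X\in\cA$, then $\av X-\av X_B\to0$. (b) Let $X\in\cA$ have at most one bilinear factor in each product. Expand $X$ in quasiparticle monomials, Wick ordered with respect to $\av\cdot_B$. The sum of the terms containing a mode with $|k|>M$ is negligible.}
\medskip

The proof is in Appendix~\ref{app:gauss}. Part (a) is a canonical version of the Gaussian approximation established in \cite{DNN25}.

\section{Theory of linear response at long times}\label{sec:resp}

\subsection{The response function}

The response of the density to a weak potential of wave vector $p$, acting on condensed and uncondensed atoms alike, is
\beq
\chi_p(t)=-\frac i{N_0}\av{[\rho_p(t),\rho_p\dg]}.
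\eeq
Bogoliubov theory gives $\chi_p=-2w_p^2\sin\ep_pt$. Our result involves two further quantities, which are derived in Appendix~\ref{app:shift}. The first is the energy shift
\begin{align}
N_0\Sigma_p={}&\sum_kg_{p-k}(I_p\nt_k+J_p\mt_k)-I_p\sum_kg_k(\nt_k+\mt_k)-g_p\bigl[2w_p^2(\nt_p+\mt_p)+I_p+\tfrac12J_p\bigr]\nonumber\\
&+\sum_k\left[\frac{B_{k,p-k}^2(1+N_k+N_{p-k})}{2(\ep_p-\ep_k-\ep_{p-k})}-\frac{A_{pk}^2(1+N_k+N_{p+k})}{2(\ep_p+\ep_k+\ep_{p+k})}+\frac{B_{pk}^2(N_k-N_{p+k})}{\ep_p+\ep_k-\ep_{p+k}}\right].\label{Sigma}
\end{align}
The second is the interaction between quasiparticles $p$ and $k$,
\begin{align}
F_{pk}={}&g_{p-k}(u_pu_k+v_pv_k)^2+g_{p+k}(u_pv_k+v_pu_k)^2-I_pg_kw_k^2-I_kg_pw_p^2-2g_pw_p^2(I_p\delta_{kp}+J_p\delta_{k,-p})\nonumber\\
&+\frac{B_{k,p-k}^2}{\ep_p-\ep_k-\ep_{p-k}}+\frac{B_{p,k-p}^2}{\ep_k-\ep_p-\ep_{k-p}}+\frac{B_{pk}^2}{\ep_p+\ep_k-\ep_{p+k}}-\frac{A_{pk}^2}{\ep_p+\ep_k+\ep_{p+k}}.\label{F}
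\end{align}
For fixed $p$ and large $N$, condition (A) keeps all these denominators away from zero, uniformly in $k$. Each has a non-zero limit as $N\to\infty$. As $|k|\to\infty$ they either diverge or approach $\pm\ep_p$ plus an integer. In particular $F_{pk}$ is bounded in $k$. We put
\beq
d_k=1+\delta_{kp},\qquad \kappa_k=\frac{F_{pk}}{d_kN_0}.
\eeq

\medskip\noindent\textbf{Theorem 1.} \emph{Assume Eq.~(\ref{regime}), (A) and (B). For every $p$ and every $\tau<\infty$,}
\beq
\lim_{N\to\infty}\ \sup_{|t|\le\tau N_0/T}\bigl|\chi_p(t)-2w_p^2\operatorname{Im}\cG_p(t)\bigr|=0,
\eeq
\emph{where}
\beq
\cG_p(t)=e^{-i(\ep_p+\Sigma_p)t}\prod_k\left[\frac{e^{i\kappa_kN_kt}}{1+N_k(1-e^{-i\kappa_kt})}\right]^{d_k}.
\label{G}
\eeq

To interpret this formula, define a fluctuating shift and an average over populations by
\beq
\Omega_p=\Sigma_p+\sum_k\kappa_k(\hat n_k-d_kN_k),\qquad \mathbb E[f]=\frac{\av{(\hat n_p+1)f}_B}{N_p+1}.
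\label{Omega}
\eeq
The weight $\hat n_p+1$ is the Bose enhancement of the transition, and it doubles the mean population of mode $p$. Summing geometric series gives $\cG_p(t)=\mathbb E[e^{-i(\ep_p+\Omega_p)t}]$.

The proof has three steps. We reduce $\chi_p$ to a quasiparticle correlation function, remove the non-resonant couplings, and solve the remaining equations of motion.

\subsection{Reduction to a quasiparticle correlation function}

The response is of order one, while the correlation functions whose difference it measures are of order $T$. We handle this cancellation with the fluctuation-dissipation theorem. The map $\cL X=[X,H]$ is self-adjoint for our scalar product, and $X(t)=e^{-i\cL t}X$. In the eigenbasis of $H$ one finds
\beq
\av{[X(t),Y\dg]}=(Y,\cT X(t)),\qquad \cT=2\tanh(\beta\cL/2).
\label{fdt}
\eeq

Let $\varrho=\rho_p/\sqrt{N_0}$ and $x=w_p(b_p+b_{-p}\dg)$. Equations~(\ref{rho}) and (\ref{exp}) and Lemma~1 give
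\beq
\|\varrho-x\|\le C\sqrt T\eta,\qquad \|(\cL-\ep_p)b_p\|\le C\sqrt T\eta,\qquad \|\cT x\|\le\beta\|\cL x\|\le C/\sqrt T.
\label{three}
\eeq
Since $\cT^2\le\beta\cL\cT$, the $f$-sum rule also gives
\beq
\|\cT\varrho\|^2\le\beta\av{[[\varrho,H],\varrho\dg]}\le2\beta p^2N/N_0 .
\eeq
Replacing $\varrho$ by $x$ in Eq.~(\ref{fdt}) therefore costs at most $(\|\cT\varrho\|+\|\cT x\|)\|\varrho-x\|\le C\eta$.

By the second bound in Eq.~(\ref{three}), $\cT b_p$ may be replaced by $2\tanh(\beta\ep_p/2)b_p=b_p/(N_p+\frac12)$, again at a cost $O(\eta)$. The same bound and its adjoint give $2\ep_p|(b_{-p}\dg,b_p(t))|\le CT\eta$, so the cross terms are also $O(\eta)$. Using inversion symmetry we obtain, uniformly for all $t$,
\beq
\chi_p(t)=2w_p^2\operatorname{Im}\frac{(b_p,b_p(t))}{N_p+\frac12}+O(\eta).
\label{red}
\eeq
Direct driving of the thermal cloud is contained in the error term. Note that $cT\le N_p+\frac12\le CT$.

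\subsection{Dressed quasiparticles}

We next construct operators whose equations of motion have small errors in the norm $\|\cdot\|$. Since this norm is conserved, such errors accumulate at most linearly in time. This strategy is familiar from work on adiabatic invariants of classical systems in equilibrium \cite{Carati12}.

The cubic coupling is removed by
\beq
\delta b_p=\frac1{\sqrt{N_0}}\sum_k\left[\frac{B_{k,p-k}\,b_kb_{p-k}}{2(\ep_p-\ep_k-\ep_{p-k})}+\frac{B_{pk}\,b_k\dg b_{p+k}}{\ep_p+\ep_k-\ep_{p+k}}+\frac{A_{pk}\,b_k\dg b_{-p-k}\dg}{2(\ep_p+\ep_k+\ep_{p+k})}\right],
\label{db}
\eeq
which satisfies $[b_p,H_3]+[\delta b_p,H_2]=\ep_p\delta b_p$. The first and last coefficients decrease rapidly with $k$ and the second is bounded, so $\delta b_p\in\sqrt T\eta\cA$. The next order in the equation of motion is
\beq
\cC_p=[b_p,H_4]+[\delta b_p,H_3].
\eeq
This operator contains terms of degree one and three, with at most one bilinear factor in each product.

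We claim that $\cC_p\in\sqrt T\eta^2\cA$, without the logarithm of Eq.~(\ref{comm}). The constant in Eq.~(\ref{const}) arises only from the middle term of Eq.~(\ref{db}). The inequality $|dN_k/d\ep_k|\le T/\ep_k^2$ gives
\beq
\sum_k\frac{|N_k-N_{p+k}|}{|\ep_p+\ep_k-\ep_{p+k}|}\le\sum_k\frac{T}{\ep_k\ep_{p+k}}\,\frac{|\ep_k-\ep_{p+k}|}{|\ep_p+\ep_k-\ep_{p+k}|}\le CT,
\eeq
which proves the claim. It also shows that $\Sigma_p=O(\eta^2)$.

We now expand $\cC_p$ in Wick-ordered monomials. Each monomial $Z$ has a frequency $\omega_Z$, defined by $[Z,H_2]=\omega_ZZ$. Let $R_p$ be the sum of the terms with $\omega_Z=\ep_p$ in the limit $N\to\infty$. By (A) and momentum conservation, these are $b_p$ itself and the monomials
\beq
{:}b_j\dg b_kb_l{:}\qquad\text{with}\quad k+l-j=p,\quad \{\ep_k,\ep_l\}=\{\ep_j,\ep_p\}.
\label{res}
\eeq
They are exactly resonant for every $N$. Selecting them only sets some coefficients to zero, so $R_p\in\sqrt T\eta^2\cA$.

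If (B) holds as well, Eq.~(\ref{res}) forces $\{k,l\}=\{j,p\}$. The surviving monomials are ${:}b_k\dg b_kb_p{:}=(\hat n_k-d_kN_k)b_p$. Appendix~\ref{app:shift} shows that their coefficients are $\kappa_k$ and that the coefficient of $b_p$ is $\Sigma_p$. Thus
\beq
R_p=\Omega_pb_p\qquad\text{under (A) and (B).}
\label{R}
\eeq

\medskip\noindent\textbf{Lemma 3.} \emph{Assume (A). For each $p$ and $M$ there is an operator $\bar b_p$, with $\bar b_p-b_p\in\sqrt T\eta\cA$ at fixed $M$, such that}
\beq
[\bar b_p,H]=\ep_p\bar b_p+R_p+\sqrt T\eta^2E_p,
\label{dress}
\eeq
\emph{where $E_p$ is negligible.}

\medskip\noindent\emph{Proof.} Let $\sum c_ZZ$ be the part of $\cC_p-R_p$ which involves only modes with $|k|\le M$. This is a finite sum, and each $\ep_p-\omega_Z$ has a non-zero limit. Put
\beq
\bar b_p=b_p+\delta b_p+\sum_Z\frac{c_ZZ}{\ep_p-\omega_Z}.
\eeq
At fixed $M$ the last sum lies in $\sqrt T\eta^2\cA$. Insert Eq.~(\ref{exp}) into the commutator. Terms of order $\eta$ cancel by Eq.~(\ref{db}). At order $\eta^2$ there remain $R_p$ and the part of $\cC_p-R_p$ containing modes with $|k|>M$. The latter is $\sqrt T\eta^2$ times a negligible operator, by Lemma~2(b). All other terms are $O(\sqrt T\eta^3\ell)$ at fixed $M$, by Eqs.~(\ref{comm}) and (\ref{exp}), and $\eta\ell\to0$. \hfill$\square$
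\medskip

The cutoff is removed only after $N\to\infty$. We therefore need no lower bound on the four-quasiparticle denominators, apart from the fact that they do not vanish.

\subsection{Solution of the equations of motion}

Let $X$ be a product of linear factors with frequency $\omega$. In terms of the slow time $\tau=\eta^2t$, put $\hat X(\tau)=e^{i\omega t}X(t)$. Define $\partial X$ by the product rule, starting from $\partial b_k=R_k/\eta^2$ and $\partial b_k\dg=-R_k\dg/\eta^2$. Then
\beq
\hat X(\tau)=X-i\int_0^\tau\widehat{\partial X}(s)\,ds+o(1)
\label{eom}
\eeq
in norm, uniformly on bounded intervals of $\tau$. To prove this, replace each $b_k$ in $X$ by $\bar b_k$. At fixed $M$ this changes $X$ by $O(\eta)$. By Lemma~3 the new operator $\bar X$ satisfies $[\bar X,H]=\omega\bar X+\eta^2(\partial X+E)$, with $E$ negligible. Integrate this equation, use $\|E(t)\|=\|E\|$, and let $N\to\infty$ and then $M\to\infty$.

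Now assume (B). By Eq.~(\ref{R}),
\beq
\eta^2\partial\hat n_k=-b_k\dg\Omega_kb_k+b_k\dg\Omega_kb_k=0 .
\eeq
Each population is therefore conserved on the slow time scale. Put $z=\Omega_p/\eta^2\in\cA$ and $X_m=z^mb_p/\sqrt T$. Let $z_L$ be $z$ with the sum over $k$ restricted to $|k|\le L$. Equation~(\ref{eom}) applies to $z_L^mb_p/\sqrt T$, for which $\partial(z_L^mb_p)=z_L^mzb_p$. By Lemma~2(b) we may then let $L\to\infty$. Hence the functions $f_m(\tau)=(X_0,\hat X_m(\tau))$ obey
\beq
f_m(\tau)=f_m(0)-i\int_0^\tau f_{m+1}(s)\,ds+o(1).
\label{hier}
\eeq
The same equations hold without an error term for
\beq
f_m^B(\tau)=(X_0,e^{-i\tau z}X_m)_B=\frac{N_p+\frac12}T\,\mathbb E[z^me^{-i\tau z}],
\eeq
and $f_m(0)-f_m^B(0)\to0$ by Lemma~2(a).

It remains to show that this hierarchy determines its solution. With $y_k=\lambda F_{pk}/(d_kT)$,
\beq
\ln\mathbb E[e^{\lambda z}]=\lambda\Sigma_p/\eta^2-\sum_kd_k\bigl\{\ln[1-N_k(e^{y_k}-1)]+N_ky_k\bigr\}.
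\eeq
We have $N_k(N_k+1)\le T^2/k^4$. For small fixed $|\lambda|$, the $k$th term is therefore at most $C\lambda^2/k^4$ in modulus, and the sum is bounded uniformly in $N$. It follows that
\[
\|X_m\|_B^2=T^{-1}(N_p+\tfrac12)\,\mathbb E[z^{2m}]\le(C^{m+1}m!)^2 .
\]
By Lemma~2(a) the same bound holds for $\limsup_N\|X_m\|^2$. Define
\beq
e_m(\tau)=\limsup_{N\to\infty}\sup_{0\le s\le\tau}|f_m(s)-f_m^B(s)| .
\eeq
The Cauchy-Schwarz inequality gives $e_m(\tau)\le C^{m+1}m!$, with $C$ independent of $m$ and $\tau$.

Suppose that $e_m(\tau_0)=0$ for all $m$, as is the case at $\tau_0=0$. Equation~(\ref{hier}) and Fatou's lemma give $e_m(\tau)\le\int_{\tau_0}^\tau e_{m+1}(s)\,ds$. After $j$ iterations,
\beq
e_m(\tau)\le C^{m+j+1}\frac{(m+j)!}{j!}(\tau-\tau_0)^j .
\eeq
This tends to zero as $j\to\infty$ if $\tau-\tau_0<1/C$. Proceeding in steps of length $1/2C$, we find $e_0(\tau)=0$ for every $\tau$. Thus $(b_p,b_p(t))=(N_p+\frac12)[\cG_p(t)+o(1)]$. Negative times follow by complex conjugation, and Eq.~(\ref{red}) completes the proof of Theorem~1. \hfill$\square$

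\section{Discussion}\label{sec:disc}

\subsection{Comparison with the second-order theory}

The centre of the line is $\ep_p+\mathbb E[\Omega_p]=\ep_p+\Sigma_p$. To compare this with \cite{Morgan04}, we set $g_k=g$ for all $k\ne0$ in the summands. The comparison is term by term, since the sums then need the usual ultraviolet renormalization.

The second line of Eq.~(\ref{Sigma}) becomes the three Beliaev and Landau sums of \cite{Morgan04} at $\omega=\ep_p$. The first line, divided by $N_0$, becomes
\beq
\frac g{N_0}\Bigl[(J_p-I_p)\sum_k\mt_k-(3I_p+2J_p)\nt_p-(2I_p+3J_p)\mt_p-I_p-\tfrac12J_p\Bigr].
\label{ours}
\eeq
In a box, the remaining non-zero terms of \cite{Morgan04} are, in the notation used there,
\begin{align}
\Delta E_4+\Delta E_\lambda+\Delta E_{\Delta N_0}&=\frac g{N_0}\Bigl[(J_p-I_p)\sum_k\mt_k+\Delta N_0(I_p+J_p)\Bigr],\\
\Delta E_f^{(S)}&=-\frac g{N_0}\bigl[(2I_p+J_p)\nt_p+(I_p+2J_p)\mt_p\bigr],\\
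\Delta E_0&=-\frac g{N_0}\bigl[(I_p+2J_p)\nt_p+J_p\mt_p\bigr].
\end{align}
The last expression includes the condensate coefficient $c_0=g$ in the $Y$ matrix elements. We may put $\Delta N_0=-1$, because the variance in $\Delta N_0$ changes the energy only by $O(\eta^4)$. The three expressions then sum to Eq.~(\ref{ours}), since $J_p(\nt_p+\frac12)=I_p\mt_p$. Our calculation therefore confirms Morgan's shift, including the terms which are special to the number-conserving formalism.

The two theories differ in the shape of the line. No Beliaev or Landau process is resonant here, so second-order theory predicts the undamped signal $e^{-i(\ep_p+\Sigma_p)t}$. Equation~(\ref{G}) instead gives
\beq
|\cG_p(t)|=1-\tfrac12W_p^2t^2+O(\eta^8t^4),\qquad W_p^2=\frac1{N_0^2}\sum_k\frac{F_{pk}^2}{d_k}N_k(N_k+1).
\label{W}
\eeq
Equation~(\ref{F}) shows that $F_{pk}\to-g_pw_p^2\ne0$ as $|k\cdot p|\to\infty$. Hence $c\eta^2\le W_p\le C\eta^2$ for every mode. The width is at least comparable to the shift, however large $N$ is. Since the initial decay is quadratic, no added damping rate can repair the single-pole formula.

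In the frequency domain, take an experimental resolution $\gamma$ which is any fixed multiple of $\eta^2$, and put $\omega_+=\omega+i\gamma$. Equation~(\ref{red}) shows that $\chi_p$ is bounded for all times. Theorem~1 then gives, uniformly in $\omega$,
\beq
\int_0^\infty e^{i\omega_+t}\chi_p(t)\,dt=w_p^2\,\mathbb E\left[\frac1{\omega_+-\ep_p-\Omega_p}-\frac1{\omega_++\ep_p+\Omega_p}\right]+o(1/\gamma).
\eeq
Second-order theory corresponds to replacing $\Omega_p$ by its mean.

If $T\to\infty$, as it does at any fixed $T/T_c$, the envelope at fixed $\tau=\eta^2t$ becomes
\beq
|\cG_p|=\prod_k\Bigl[1+\frac{\tau^2F_{pk}^2}{d_k^2\ep_k^2}\Bigr]^{-d_k/2}.
\eeq
For large $\tau$, rescale $k$ by $\sqrt\tau$ and apply dominated convergence to the logarithm. Using $\int_0^\infty k^2\ln(1+a^2/k^4)\,dk=\sqrt2\pi a^{3/2}/3$, we find
\beq
\ln|\cG_p|\sim-\frac{2\sqrt2\pi^2}3\Bigl(\frac{g_pp^2}{\ep_p}\,\frac{Tt}{N_0}\Bigr)^{3/2}.
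\eeq
The late-time decay is thus neither exponential nor Gaussian. Its coefficient contains $g_pp^2/\ep_p=N_0\,\partial\ep_p/\partial N_0$, which identifies its source as the fluctuation of the condensate population.

\subsection{Non-condensate collisions}

An isotropic interaction violates (B). The resonances of Eq.~(\ref{res}) then include collisions which redistribute quasiparticles within degenerate shells. We do not have a closed formula for the line in this case, but we can determine its centre and variance. Define
\beq
\widetilde W_p=\|R_p-\Sigma_pb_p\|_B/\|b_p\|_B .
\eeq
Distinct Wick monomials are orthogonal in the Bogoliubov state, and the diagonal ones contribute $W_p^2$ to $\widetilde W_p^2$. Collisions can therefore only add to the width, and $W_p\le\widetilde W_p\le C\eta^2$.

\medskip\noindent\textbf{Theorem 2.} \emph{Assume Eq.~(\ref{regime}) and (A). Then, as $\tau\to0$,}
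\beq
\limsup_{N\to\infty}\sup_{|t|\le\tau/\eta^2}\Bigl|\chi_p(t)+2w_p^2\bigl(1-\tfrac12\widetilde W_p^2t^2\bigr)\sin[(\ep_p+\Sigma_p)t]\Bigr|=o(\tau^2).
\eeq

\noindent\emph{Proof.} Put $X=b_p/\sqrt T$ and $Y=\partial X$, and take $N\to\infty$ first in all error terms. By Lemma~2(b), $Y$ can be approximated in norm by finite sums to which Eq.~(\ref{eom}) applies. Hence $\|\hat Y(s)-Y\|\to0$ as $s\to0$, and $\hat X(s)=X-isY+o(s)$. Using Eq.~(\ref{eom}) again, together with stationarity,
\beq
(X,\hat X(\tau))=\|X\|^2-i\int_0^\tau(\hat X(-s),Y)\,ds=\|X\|^2-i\tau(X,Y)-\tfrac12\tau^2\|Y\|^2+o(\tau^2).
\eeq
By Lemma~2(a) the coefficients may be evaluated in the Bogoliubov state. There $(X,Y)_B=\|X\|_B^2\Sigma_p/\eta^2$ and $\|Y\|_B^2=\|X\|_B^2(\Sigma_p^2+\widetilde W_p^2)/\eta^4$. Substitution in Eq.~(\ref{red}) gives the result. \hfill$\square$
\medskip

The validity of the shift and the failure of the single pole therefore do not depend on anisotropy.

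\subsection{Trapped gases and the dipole mode}\label{sec:trap}

At fixed temperature the line shape in a trap follows from known results on individual eigenstates. Consider particles in $\mathbb R^3$ in a harmonic trap, with pair interaction $U/(N-1)$. We take $U$ to be bounded and even, with a non-negative Fourier transform. Let $\Phi$ be the Hartree ground state, $e_H$ its energy per particle and $h$ the Hartree operator, with $h\Phi=0$.

We assume that the Bogoliubov energies $\ep_k$, counted with multiplicity, are linearly independent over the rationals. Each set of populations $n=\{n_k\}$ then labels a simple level. We use three published results.
\begin{itemize}
\item[(i)] $H_N-Ne_H\ge c\sum_jh_j-C$ \cite{Grech13}.
\item[(ii)] In the number-conserving representation, each eigenstate $\psi_n$ converges to the Bogoliubov state $|n\rangle$, up to a phase, in the form norm of the Bogoliubov Hamiltonian. This norm controls $\cN^{1/2}$ (Theorems~2.1 and 2.2 of \cite{LNSS15}).
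\item[(iii)] The energy of $\psi_n$ is $Ne_H+\text{const}+\sum\ep_kn_k+E_1(n)/N+O(N^{-2})$. Here $E_1(n)$ is the Rayleigh-Schr\"odinger coefficient, of first order in the quartic terms and second order in the cubic terms \cite{BPS21}.
\end{itemize}
Each contribution to $E_1$ is a polynomial of degree at most two in the populations, because the cubic powers cancel between a process and its reverse. The change in $E_1$ on adding one quasiparticle to mode $p$ can thus be written as $\sigma_p+\sum_kF_{pk}n_k/d_k$. This defines $\sigma_p$ and $F_{pk}$ for the trap.

Let $O$ and $P$ be sums over the atoms of bounded real functions of position. Put $P_{p0}=\int P\,(u_p^*\Phi+v_p^*\Phi^*)\,d\mathbf r$, and define $O_{p0}$ in the same way.

\medskip\noindent\textbf{Theorem 3.} \emph{At fixed $T$, and uniformly for $|t|\le t_N$ with $t_N=o(N^2)$,}
\beq
-\frac iN\av{[O(t),P]}=2\operatorname{Im}\sum_pO_{p0}^*P_{p0}\,e^{-i(\ep_p+\sigma_p/N)t}\prod_k\Bigl[1+N_k\bigl(1-e^{-iF_{pk}t/(d_kN)}\bigr)\Bigr]^{-d_k}+o(1).
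\eeq

\noindent\emph{Proof.} Subtract from $O$ and $P$ their expectation values in $\Phi^{\otimes N}$, and expand the commutator in eigenstates. Then $|P\psi_n|^2/N\le C\langle\psi_n|\cN+1|\psi_n\rangle$, where $|\cdot|$ is the vector norm. By (i), the right-hand side grows at most linearly with the excitation energy. By (i) and the min-max principle, the Boltzmann weights have a summable bound independent of $N$, even when multiplied by this energy. Initial states outside a large finite set therefore contribute arbitrarily little, uniformly in $N$ and $t$.

For each remaining state, (ii) shows that $P\psi_n/\sqrt N$ converges in norm to $\sum_p(P_{p0}^*b_p+P_{p0}b_p\dg)|n\rangle$, and similarly for $O$. The final states can thus also be restricted to a finite set. In the resulting finite sum, (iii) gives every phase with an error $O(t_N/N^2)$. Removing the restrictions and summing the geometric series gives the formula. \hfill$\square$
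\medskip

The centre of mass separates exactly in a harmonic trap. Its raising operator along a principal axis increases every eigenvalue by the trap frequency. This frequency is the Bogoliubov energy $\ep_D$ of the corresponding dipole mode. Since the levels are simple, the operator adds one quasiparticle to mode $D$, and (iii) forces $\sigma_D=0$ and $F_{Dk}=0$ for all $k$. Our formula therefore gives a dipole line with no shift and no width, as the Kohn theorem requires.

\section{Conclusions}

We have determined the density response of a mean-field Bose gas on the time scale $N_0/T$, where interactions between quasiparticles first have an effect of order one. The result follows from the many-body Hamiltonian without a closure approximation, and allows a macroscopic thermal cloud. It establishes the second-order self-energy as the centre of the line and replaces the single pole by the explicit line shape of Eq.~(\ref{G}). Contact interactions, traps at $T\sim T_c$, and the crossover to Landau damping in large systems remain to be treated at this level of control.

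\appendix

\section{Energy shifts}\label{app:shift}

Let $\av\cdot_n$ be the diagonal Gaussian state with arbitrary mean populations $n_k$, with $N_0$ and the Bogoliubov amplitudes held fixed. The function $\Sigma_p[n]=\av{[\cC_p,b_p\dg]}_n$ is affine in the populations. Its value at $n_k=N_k$ is the coefficient of $b_p$ in the Wick expansion of $\cC_p$. Its derivative with respect to $n_k$ is $d_k$ times the coefficient of ${:}b_k\dg b_kb_p{:}$. We must therefore show that $\Sigma_p[N]$ is given by Eq.~(\ref{Sigma}) and that $N_0\,\partial\Sigma_p[n]/\partial n_k=F_{pk}$.

The quartic contribution is $\av{[[b_p,H_4],b_p\dg]}_n=\partial\av{H_4}_n/\partial n_p$, as can be checked on normal-ordered monomials. In this state
\[
\nt_k=u_k^2n_k+v_k^2(n_{-k}+1),\qquad \mt_k=u_kv_k(1+n_k+n_{-k}).
\]
Wick's theorem gives
\[
\av{\delta\cN a_q\dg a_q}_n=\av{\delta\cN}_n\nt_q+\nt_q(\nt_q+1)+\mt_q^2,\qquad
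\av{a_q\dg a_{-q}\dg\delta\cN}_n=\mt_q\bigl(\av{\delta\cN}_n+\nt_q+\nt_{-q}\bigr).
\]
Hence
\beq
N_0\av{H_4}_n=\tfrac12\sum_{kl}g_{k-l}(\nt_k\nt_l+\mt_k\mt_l)-\av{\delta\cN}_n\sum_qg_q(\nt_q+\mt_q)-\sum_qg_q\bigl[(\nt_q+\mt_q)^2+\nt_q+\tfrac12\mt_q\bigr].
\eeq
Here $\partial\av{\delta\cN}_n/\partial n_k=I_k$, and $\av{\delta\cN}_n=0$ at $n_k=N_k$. The first derivative of this expression gives the first line of Eq.~(\ref{Sigma}). The second derivative gives the first line of Eq.~(\ref{F}).

For the cubic contribution, note that $[\delta b_p,b_p\dg]=0$, since there is no zero-momentum mode. The Jacobi identity gives
\[
[[\delta b_p,H_3],b_p\dg]=\bigl[\delta b_p,[b_p,H_3]\dg\bigr].
\]
The operator $[b_p,H_3]$ is Eq.~(\ref{db}) without the energy denominators. We use
\[
\av{[b_k\dg b_l,b_l\dg b_k]}_n=n_k-n_l,\qquad
\av{[b_kb_l,b_i\dg b_j\dg]}_n=(\delta_{ki}\delta_{lj}+\delta_{kj}\delta_{li})(1+n_k+n_l).
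\]
The result is the second line of Eq.~(\ref{Sigma}), with populations $n_k$, $n_{p-k}$ and $n_{-p-k}$ in the first two terms and $n_k-n_{p+k}$ in the third. Differentiation gives the second line of Eq.~(\ref{F}).

\section{Fluctuations in equilibrium}\label{app:mom}

In this appendix we prove Lemma~1.

\subsection{Bogoliubov state}

Apply Wick's theorem to a product of factors. Each pairing consists of chains, which end on linear factors, and loops of at least two bilinear factors. All momenta in a chain are fixed by the labels. Every contraction is $O(T)$, so a chain is $O(1)$.

A loop contains one free momentum and at least one contraction of the form $N_k$. We have $N_k\le T/k^2$ and $N_k\le2T^2/k^4$. The loop is therefore bounded by
\beq
CT^{-2}\sum_kN_k(N_{k+q}+1)\le C\sum_k\bigl(|k|^{-4}+|k+q|^{-4}\bigr)\le C,
\label{loop}
\eeq
where $q$ is a signed sum of labels. This proves the bound on $\|X\|_B$.

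\subsection{Interacting state}

Let $\av\cdot_K$ and $Z_K$ be the thermal average and partition function of $K$, and let $Z$ be the partition function of $H$. Here $h$ and $\gamma$ denote the diagonal matrices $k^2$ and $\gamma_k$. We use
\beq
\tr\gamma\le CT^{3/2},\qquad \tr\gamma(\gamma+1)\le CT^2,\qquad \av K_K\le CT^{5/2}.
\eeq
Equation~(\ref{rho}) gives $\av{\rho_q\dg\rho_q}_K\le C(NT+T^2)\le CNT$. The Peierls-Bogoliubov inequality therefore gives $Z\ge cZ_K$.

For a matrix $S$ with finitely many non-zero diagonals, define
\beq
D(S)=\sum_{kl}S_{kl}(a_k\dg a_l-\delta_{kl}\gamma_k),\qquad \tn S=\max_{r=0,\pm1/2}\|h^rSh^{-r}\|_{\rm op}.
\eeq
We claim that, for Hermitian $S$ and a sufficiently small constant $c_1$,
\beq
\av{e^{D(S)}}\le C\qquad\text{whenever}\quad\alpha\equiv\tn S\le c_1/T.
\label{expo}
\eeq
Put $X=D(S)$. It suffices to work separately on the physical subspace and on each subspace with fixed $\cN>N$. On each of these $X$ is bounded and preserves the domain of $H$. In the spirit of Combes and Thomas \cite{Combes73}, we estimate the Hermitian part $\operatorname{Re}H_s$ of $H_s=e^{sX}He^{-sX}$ for $0\le s\le1$.

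For the kinetic energy and a one-particle vector $\phi$,
\beq
\operatorname{Re}\langle\phi|e^{sS}he^{-sS}|\phi\rangle=|h^{1/2}\cosh(sS)\phi|^2-|h^{1/2}\sinh(sS)\phi|^2\ge(1-C\alpha^2)|h^{1/2}\phi|^2 .
\eeq
On the physical subspace the interaction is a sum of terms $U_qR^2/2N$, where $R=\sum_jr(\mathbf r_j)$ and $r$ is a sine or cosine. Conjugation gives $\operatorname{Re}R_s^2\ge-(\operatorname{Im}R_s)^2$. Now $\operatorname{Im}R_s$ is the one-body operator built from $\operatorname{Im}(e^{sS}re^{-sS})$, with $S$ extended by zero to the condensate mode. This matrix has norm at most $C\alpha$, and its diagonal element in the condensate vanishes. Hence $(\operatorname{Im}R_s)^2\le C\alpha^2N(\cN+1)$. Since $\cN\le K$, we obtain
\beq
\operatorname{Re}(\beta H_s-X)\ge\beta'K-X-C\equiv\Xi,\qquad \beta'=\beta(1-C\alpha^2).
\eeq

The operator $V(s)=e^{sX}e^{-s\beta H}$ satisfies $V'=(X-\beta H_s)V$. Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $\Xi$. Differentiating the squared norm of a vector evolved with the $j$th antisymmetric tensor power of $V(s)$ shows that this power has norm at most $e^{-s(\lambda_1+\cdots+\lambda_j)}$. That norm is the product of the $j$ largest singular values of $V(s)$. Weak logarithmic majorization implies weak majorization \cite{Bhatia97}, so $\tr V(1)\le\tr e^{-\Xi}$. The Golden-Thompson and Cauchy-Schwarz inequalities now give
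\beq
\av{e^X}\le\frac{C}{Z_K}\tr\bigl(e^Xe^{-\beta'K}\bigr)\le C\av{e^{2X}}_K^{1/2}\av{e^{2(\beta-\beta')K}}_K^{1/2}.
\eeq
The logarithm of the last average is at most $C\alpha^2\beta T^{5/2}\le C$.

For the other average, put $E=\gamma^{1/2}(e^{2S}-1)\gamma^{1/2}$. Its Hilbert-Schmidt norm is at most $C\alpha T\le\frac12$. Thus
\beq
\ln\av{e^{2X}}_K=-\tr\ln(1-E)-2\tr S\gamma\le C\alpha^2\tr\gamma+\tr E^2\le C .
\eeq
This proves Eq.~(\ref{expo}). Applying it to $\pm S$ gives $|\av{D(S)^j}|\le C_j(T\tn S)^j$.

By polarization, the corresponding bound holds for symmetrized products of $D(S_1),\dots,D(S_j)$. Other orderings follow by induction on $j$, because
\[
[D(S),D(S')]=D([S,S'])+\tr([S,S']\gamma),
\]
where $\tn{[S,S']}\le2\tn S\tn{S'}$ and the trace is at most $CT^{3/2}\tn S\tn{S'}$ in modulus. A bilinear factor in the $a_k$ with label $q$ is $D(S)/T$ with $\tn S\le1+|q|$.

Finally, in a general product we move all linear factors to the left. Each commutation only produces a shorter product, with a shifted label. A product $Y$ of $j$ operators $a_k$ or $a_k\dg$ satisfies $YY\dg\le(\cN_Y+j)^j$, where $\cN_Y$ counts the atoms in the modes involved. This operator has the form $D(S)+O(T)$ with $\tn S=1$. The Cauchy-Schwarz inequality now bounds the average of every product by a polynomial in its labels. Summing over the labels proves Lemma~1. \hfill$\square$

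\section{Comparison with the Bogoliubov state}\label{app:gauss}

\subsection{Expansion of the Hamiltonian}

On the physical subspace we have exactly
\begin{align}
H={}&\text{const}+K+\frac1{N_0}\sum_qg_q\Bigl\{\hat N_0a_q\dg a_q+\tfrac12\Bigl[a_q\dg a_{-q}\dg\sqrt{\hat N_0(\hat N_0-1)}+\text{h.c.}\Bigr]\Bigr\}\nonumber\\
&+\frac1{N_0}\sum_{kq}g_q\bigl[a_{k+q}\dg a_{-q}\dg a_k\hat N_0^{1/2}+\text{h.c.}\bigr]+\frac1{2N_0}\sum_{klq}g_qa_{k+q}\dg a_{l-q}\dg a_la_k .
\end{align}
Replace the first square root by $\hat N_0-\frac12$. Replace the second by its Taylor polynomial of degree three in $\delta\cN/N_0\in\eta^2\cA$. This gives $H_2$, $H_3$ and $H_4$, together with the three higher Taylor terms, which form $H_5$.

We have $\tilde\rho_q\in T\cA$ and $\delta\cN\in T\cA$, and
\[
\sum_{kl}a_{k+q}\dg a_{l-q}\dg a_la_k=\tilde\rho_q\dg\tilde\rho_q-\cN+a_q\dg a_q .
\]
The orders stated in Eq.~(\ref{exp}) follow.

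The remainder $H'$ consists of polynomial operators multiplied by functions of $\cN$. In $YH'Y'$ these functions can be commuted to either end, at the cost of a bounded shift of their argument. They are then estimated by the Cauchy-Schwarz inequality and Lemma~1. For $|\delta\cN|\le N_0/2$, the two replacements cause errors $O(T/N_0^2)$ and $O(T\eta^9)$. Both are $O(\eta^3)$, because $T\eta^6\le C$. The region $|\delta\cN|>N_0/2$ includes all unphysical states. Its probability is $O(\eta^j)$ for every $j$, by Lemma~1, so it contributes less than any power of $1/N$.

\subsection{Proof of Lemma 2}

Let $\sigma$ and $\sigma_B$ be the two thermal density operators. The sum of their two relative entropies is
\beq
\beta\bigl(\av{H-H_2}_B-\av{H-H_2}\bigr)=O(\eta),
\eeq
by Eq.~(\ref{exp}) and Lemma~1. Pinsker's inequality shows that $\sigma-\sigma_B\to0$ in trace norm. The Powers-St{\o}rmer inequality \cite{Powers70} then shows that $\sigma^{1/2}-\sigma_B^{1/2}\to0$ in Hilbert-Schmidt norm. Part (a) follows from Lemma~1 and
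\beq
|\av X-\av X_B|\le\sqrt2\,\|\sigma^{1/2}-\sigma_B^{1/2}\|_{\rm HS}\bigl(\|X\|+\|X\|_B\bigr).
\eeq

For part (b), let $E$ be the sum of the terms containing a mode with $|k|>M$. It belongs to $\cA$ uniformly in $M$, so by (a) we may evaluate $\|YEY'\|$ in the Bogoliubov state. The sums over labels converge uniformly, and it is enough to consider fixed labels. For large $M$, a product in $E$ then either vanishes or contains a bilinear factor with $c_k=0$ for $|k|\le M/2$. Every chain through this factor vanishes for large $M$, since its momenta are fixed. Every loop through it is bounded by a tail of the convergent sum in Eq.~(\ref{loop}). Thus the norm tends to zero as $M\to\infty$. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{Jin97} D. S. Jin, M. R. Matthews, J. R. Ensher, C. E. Wieman, and E. A. Cornell, Phys. Rev. Lett. {\bf 78}, 764 (1997).
\bibitem{Beliaev58} S. T. Beliaev, Sov. Phys. JETP {\bf 7}, 299 (1958).
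\bibitem{Fedichev98} P. O. Fedichev and G. V. Shlyapnikov, Phys. Rev. A {\bf 58}, 3146 (1998).
\bibitem{Giorgini00} S. Giorgini, Phys. Rev. A {\bf 61}, 063615 (2000).
\bibitem{Morgan04} S. A. Morgan, \emph{The response of Bose-Einstein condensates to external perturbations at finite temperature}, cond-mat/0307246.
\bibitem{Morgan03} S. A. Morgan, M. Rusch, D. A. W. Hutchinson, and K. Burnett, cond-mat/0305535; S. A. Morgan, cond-mat/0503585.
\bibitem{Gardiner07} S. A. Gardiner and S. A. Morgan, cond-mat/0610623; T. P. Billam, P. Mason, and S. A. Gardiner, arXiv:1207.2821.
\bibitem{Kuklov98} A. B. Kuklov and N. Chencinski, cond-mat/9712287.
\bibitem{Pitaevskii97} L. P. Pitaevskii, Phys. Lett. A {\bf 229}, 406 (1997).
\bibitem{Seiringer11} R. Seiringer, Commun. Math. Phys. {\bf 306}, 565 (2011).
\bibitem{Grech13} P. Grech and R. Seiringer, Commun. Math. Phys. {\bf 322}, 559 (2013), Lemma~1 and Remark~2.
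\bibitem{LNSS15} M. Lewin, P. T. Nam, S. Serfaty, and J. P. Solovej, Commun. Pure Appl. Math. {\bf 68}, 413 (2015); arXiv:1211.2778.
\bibitem{BPS21} L. Bo{\ss}mann, S. Petrat, and R. Seiringer, Forum Math. Sigma {\bf 9}, e28 (2021); arXiv:2006.09825.
\bibitem{DNN25} A. Deuchert, P. T. Nam, and M. Napi\'orkowski, arXiv:2501.19396.
\bibitem{DNR26} A. Deuchert, M. Napi\'orkowski, and B. Ruba, arXiv:2609.12804.
\bibitem{CDS22} M. Caporaletti, A. Deuchert, and B. Schlein, arXiv:2203.17204.
\bibitem{NZZ26} P. T. Nam, R. Zhu, and X. Zhu, arXiv:2608.26477.
\bibitem{BBM26} N. Benedikter, C. Boccato, and U. Morellini, arXiv:2611.23493.
\bibitem{DP26} J. Derezi\'nski and L. Pettinari, arXiv:2602.07701; arXiv:2610.27810.
\bibitem{Girardeau59} M. Girardeau and R. Arnowitt, Phys. Rev. {\bf 113}, 755 (1959).
\bibitem{Castin98} Y. Castin and R. Dum, Phys. Rev. A {\bf 57}, 3008 (1998).
\bibitem{Carati12} A. Carati and A. M. Maiocchi, Commun. Math. Phys. {\bf 314}, 129 (2012).
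\bibitem{Combes73} J. M. Combes and L. Thomas, Commun. Math. Phys. {\bf 34}, 251 (1973).
\bibitem{Bhatia97} R. Bhatia, \emph{Matrix Analysis} (Springer, New York, 1997), Chap.~II.
\bibitem{Powers70} R. T. Powers and E. St{\o}rmer, Commun. Math. Phys. {\bf 16}, 1 (1970).
\end{thebibliography}

\end{document}
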